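\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rema}[thm]{Remark}
\newtheorem{defi}[thm]{Definition}

\DeclareMathOperator{\gr}{Gr}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\fX}{\mathfrak{X}}
\newcommand{\gs}{\mathtt{s}}
\newcommand{\gt}{\mathtt{t}}
\newcommand{\gu}{\mathtt{u}}
\newcommand{\gm}{\mathtt{m}}

\title[Duality for quasi LA-groupoids]{Duality for quasi LA-groupoids via the graph of the multiplication}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{VB-groupoids, Lie algebroids, quasi Poisson groupoids}
\subjclass{53D17, 58A50, 58H05}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of \'Alvarez and Cueca that quasi LA-groupoid structures on a VB-groupoid are equivalent to linear quasi Poisson structures on its dual. A graded vector field is tangent to a subbundle exactly when the annihilator is coisotropic for the associated linear multivector field. We apply this fact to the graph of the multiplication, allowing a different field on each of the three factors. One choice of fields dualizes the bracket and another dualizes the homotopy.
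\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
Questions about Lie algebroids can often be answered by passing to the dual bundle, where they become questions about linear Poisson structures. Over a Lie groupoid, this passage is Mackenzie's duality between LA-groupoids and PVB-groupoids \cite{mac:dual}, which underlies the Lie theory developed in \cite{bch}.

Neither of these two structures can be transported along Morita equivalences. To remedy this, \'Alvarez and Cueca \cite{ac} introduced \emph{quasi LA-groupoids}. These are VB-groupoids $H$ with a multiplicative vector field $Q$ of degree $1$ on $H[1]$, as in \cite{meh:qgr}, where $Q^2$ vanishes only up to a homotopy $q$. Their main theorem \cite[Thm. 3.6]{ac} identifies the pairs $(Q,q)$ with the linear quasi Poisson structures $(\Pi,\pi)$ on $H^*$, in the sense of \cite{ilx}. They derive from it the Lie theory of quasi LA-groupoids and the $L_2$-algebra of multiplicative sections. The purpose of this note is to prove that theorem, in the same generality, by a simpler argument.

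\subsection{Summary}
For any vector bundle $H$ there is a bracket preserving bijection $\sigma$ from linear multivector fields on $H^*$ to vector fields on $H[1]$. So the theorem comes down to two questions:
\begin{align}
&\text{Why does $\sigma$ match the multiplicative fields on the two sides?}\tag{Q1}\label{q1}\\
&\text{Why does $\sigma$ match the invariant extensions $(\pi^l,\pi^r)$ and $(q^l,q^r)$?}\tag{Q2}\label{q2}
\end{align}

Two proofs appear in \cite{ac}, and we know of no others. The first takes \eqref{q1} as known and treats the right-invariant half of \eqref{q2} in \cite[Prop. B.1]{ac}. There one splits both core sequences of $H$ and checks tangency to the source fibres, and then invariance, on each type of generator. The second proof \cite[Prop. 4.6]{ac} invokes an isomorphism of degree $2$ symplectic groupoids $T^*[2]H[1]\cong T^*[2]H^*[1]$, a graded version of \cite[Thm. 11.5.14]{mac:book}.

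Our observation is that \eqref{q1} and \eqref{q2} are the same question. A vector field $Q$ is multiplicative when the triple $(Q,Q,Q)$ is tangent to the graph of the multiplication. A pair $(X,Y)$ has the form $(q^l,q^r)$ when the triple $(-X,Y,0)$ is tangent to that same graph. The graph is a vector subbundle, and tangency to a subbundle can be dualized by inspecting the local formula for $\sigma$. We do this in \S\ref{sec:vb}, where no groupoid appears, and deduce the theorem in \S\ref{sec:gpd}. We need neither splittings of the core sequences nor an isomorphism of cotangent groupoids. From \cite{ac} we take only definitions, and the other prerequisites are the standard constructions needed to state the theorem.

Several ingredients are not new. Proposition \ref{prop:sigma} is standard \cite{ilx,bc}, and we include its proof because we need the formula. For Poisson bivectors, Lemma \ref{lem:ann} is the description of Lie subalgebroids by their coisotropic annihilators \cite{xu}. Applying it to the graph of the multiplication gives the case $q=0$, for which we claim no novelty; see \cite{lm} for the treatment of VB- and LA-groupoids through graphs. We view multivector fields as functions on a groupoid following \cite{ilx,bc,bd}, and we express linearity by homotheties following \cite{gr,bch}. Lemma \ref{lem:pairs}(1) is close to Mehta's treatment of invariant vector fields by their lifts to composable pairs \cite[\S 3.2]{meh:thesis}. What we add is the use of unequal triples, which makes the homotopy as easy to dualize as the bracket.

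\subsection{Future outlook}
Lemma \ref{lem:ann} applies to any linear relation, such as the graph of a linear action. It would be interesting to know whether it is also useful for the duals of higher vector bundles studied in \cite{ron}. We do not pursue this here.

\section{Linear multivector fields and 1-manifolds}\label{sec:vb}
In this section we write down the correspondence $\sigma$ and read off its behaviour along a subbundle. Throughout, $k\geq 2$ and $j=k-1$.

\subsection{Linear sections}
Let $(D\to B;A\to M)$ be a double vector bundle and let $\kappa_\lambda$, for $\lambda\neq0$, be the scalar multiplication of $D\to A$. It is an automorphism of $D\to B$, so it acts on tensors by pullback. The dual $D^*\to B$ is spanned by its \emph{linear} sections, for which $\kappa_\lambda^*d=\lambda d$, and its \emph{core} sections, for which $\kappa_\lambda^*d=d$.

Evaluate $\beta\in\Gamma(\wedge^kD\to B)$ on $m$ core sections and $k-m$ linear sections of $D^*$. As in \cite[\S 3.2.1]{ac}, we call $\beta$ \emph{linear} if the resulting function on $B\to M$ is always linear for $m=0$, basic for $m=1$ and zero for $m\geq2$. In each case this says that the function is homogeneous of degree $1-m$. Hence
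\begin{equation}\label{eq:hom}
\beta\text{ is linear}\quad\Longleftrightarrow\quad\kappa_\lambda^*\beta=\lambda^{1-k}\beta\quad\text{for all }\lambda\neq0.
\end{equation}
Taking $D=TB$ defines the space $\fX^k_{lin}(B)$ of \emph{linear $k$-vector fields} on a vector bundle $B$. In that case $\kappa_\lambda^*$ is the pullback by the scalar multiplication of $B$.

\subsection{The correspondence}
Let $V\to P$ be a vector bundle. The functions on the $1$-manifold $V[1]$ form the algebra $\Gamma(\wedge^\bullet V^*)$, and $\fX^{1,j}(V[1])$ denotes its derivations of degree $j$. Equivalently, these are the sections of $T[j]V[1]\to V[1]$.

Coordinates $x^i$ on $P$ and a local frame $e_a$ of $V$ give coordinates $(x^i,\theta^a)$ on $V[1]$ and $(x^i,\xi_a)$ on $V^*$. The \emph{vertical lift} $\omega\mapsto\omega^\uparrow$ is the injective algebra map $\Gamma(\wedge^\bullet V^*)\to\fX^\bullet(V^*)$ which replaces $\theta^a$ with $\partial_{\xi_a}$. Our Schouten bracket is the one for which $[X,\cdot]$ is the Lie derivative when $X$ is a vector field, and $[\beta,\cdot]$ is a derivation of degree $k-1$ when $\beta$ is a $k$-vector field.

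\begin{prop}[See \cite{ilx,bc}]\label{prop:sigma}
The formula $\sigma_\beta(\omega)^\uparrow=[\beta,\omega^\uparrow]$ defines linear isomorphisms $\sigma:\fX^k_{lin}(V^*)\to\fX^{1,k-1}(V[1])$, and $\sigma_{[\alpha,\beta]}=[\sigma_\alpha,\sigma_\beta]$.
\end{prop}
\begin{proof}
By \eqref{eq:hom}, the linear $k$-vector fields are locally the expressions
\begin{equation}\label{eq:loc}
\beta=\sum_i(\rho^i)^\uparrow\wedge\partial_{x^i}-\sum_a\xi_a\,(c^a)^\uparrow,\qquad \rho^i\in\Gamma(\wedge^{k-1}V^*),\quad c^a\in\Gamma(\wedge^kV^*).
\end{equation}
Vertical lifts have zero bracket with each other, while $[\partial_{x^i},\omega^\uparrow]=(\partial_{x^i}\omega)^\uparrow$ and $[\xi_a,\omega^\uparrow]=-(\partial_{\theta^a}\omega)^\uparrow$. Therefore
\[
\sigma_\beta=\sum_i\rho^i\,\partial_{x^i}+\sum_ac^a\,\partial_{\theta^a},
\]
which is the general vector field of degree $k-1$. So $\sigma$ is bijective locally, and hence globally. Finally, $[\alpha,\beta]$ is linear by \eqref{eq:hom}, and the last claim is the Jacobi identity for $\alpha$, $\beta$ and $\omega^\uparrow$.
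\end{proof}

\subsection{Subbundles and annihilators}
Let $W\subset V$ be a subbundle over an embedded submanifold $N\subset P$, with annihilator $W^\circ\subset V^*|_N$. A vector field of degree $j$ is \emph{tangent} to $W[1]$ if it maps $W[1]$ into $T[j]W[1]$. A submanifold is \emph{coisotropic} for a $k$-vector field $\beta$ if $\beta$ vanishes on all $k$-tuples of conormal vectors.

\begin{lem}\label{lem:ann}
Let $\beta\in\fX^k_{lin}(V^*)$. Then $\sigma_\beta$ is tangent to $W[1]$ if and only if $W^\circ$ is coisotropic for $\beta$.
\end{lem}
\begin{proof}
Near a point of $N$, choose the coordinates and the frame so that
\begin{align*}
W[1]&=\{x^i=0\text{ for }i\in I,\ \theta^a=0\text{ for }a\in J\},\\
W^\circ&=\{x^i=0\text{ for }i\in I,\ \xi_a=0\text{ for }a\notin J\},
\end{align*}
and write $\beta$ as in \eqref{eq:loc}. Tangency means that the restrictions $\rho^i|_W,\,c^a|_W\in\Gamma(\wedge^\bullet W^*)$ vanish for $i\in I$ and $a\in J$. The conormal bundle of $W^\circ$ is spanned by the $dx^i$ with $i\in I$ and the $d\xi_a$ with $a\notin J$, so the restriction of $\beta$ to it is
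\[
\sum_{i\in I}(\rho^i|_W)^\uparrow\wedge\partial_{x^i}-\sum_{a\in J}\xi_a\,(c^a|_W)^\uparrow .
\]
The $\xi_a$ with $a\in J$ are fibre coordinates on $W^\circ$. Thus this expression is zero if and only if the same restrictions vanish.
\end{proof}

\section{Quasi LA-groupoids and duality}\label{sec:gpd}
In this section we recall the two kinds of structure, state the theorem, and deduce it from Lemma \ref{lem:ann}.

\subsection{Tangent, dual and cotangent groupoids}
References for this subsection are \cite[Ch. 11]{mac:book} and \cite{meh:thesis,meh:qgr}. We write $\gs,\gt,\gu,\gm$ for the source, target, unit and multiplication of any groupoid, and $\gr(\gm)=\{(g,h,gh):\gs g=\gt h\}$. A section $a$ of the Lie algebroid $\gu^*\ker T\gs$ has invariant extensions\footnote{The identification $a\mapsto-a^{-1}$ of $\ker T\gs$ with $\ker T\gt$ along the units is implicit in \cite[\S 2.3]{ac}. It is the one that makes $a^l-a^r$ multiplicative, and the one used in the formulae of \cite[\S 3.3]{ac}.}
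\begin{equation}\label{eq:inv}
a^r(g)=a(\gt g)\cdot0_g,\qquad a^l(g)=-\,0_g\cdot a(\gs g)^{-1},
\end{equation}
where products and inverses are taken in the tangent groupoid. Both operations extend to exterior powers as algebra maps.

Let $(H\rightrightarrows E;G\rightrightarrows M)$ be a VB-groupoid with core $C$, so that $\gr(\gm_H)$ is a subbundle of $H^3\to G^3$ over $\gr(\gm_G)$. The product of the \emph{dual VB-groupoid} $H^*\rightrightarrows C^*$ is defined by $\langle\xi\eta,vw\rangle=\langle\xi,v\rangle+\langle\eta,w\rangle$. It follows that
\begin{equation}\label{eq:dual}
\gr(\gm_H)^\circ=\{(\xi,\eta,-\xi\eta):\ \xi,\eta\in H^*\text{ composable}\},
\end{equation}
since the right side is contained in the left and both have rank $2\operatorname{rk}E+\operatorname{rk}C$.

For a Lie groupoid $K$ with Lie algebroid $A_K$, the dual of $TK$ is the cotangent groupoid $T^*K\rightrightarrows A_K^*$. Its source and target are the transposes of $a\mapsto a^l$ and $a\mapsto a^r$. We regard $k$-vector fields on $K$ as functions on the arrows of the groupoid $\oplus^kT^*K\rightrightarrows\oplus^kA_K^*$, and sections $\pi$ of $\wedge^kA_K$ as functions on its objects. Then
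\begin{equation}\label{eq:st}
\pi^l=\pi\circ\gs,\qquad\pi^r=\pi\circ\gt,
\end{equation}
and $\Pi\in\fX^k(K)$ is \emph{multiplicative} when $\Pi(\mu\nu)=\Pi(\mu)+\Pi(\nu)$ for all composable $\mu,\nu\in\oplus^kT^*K$, see \cite[\S 2.2]{ilx}.

Finally, $H[1]\rightrightarrows E[1]$ and $T[j]H[1]\rightrightarrows T[j]E[1]$ are graded Lie groupoids. By an arrow $g$ of $H[1]$ we mean a morphism from an arbitrary graded manifold to $H[1]$, so that identities between arrows are identities between morphisms. An identity involving a product includes the assertion that the product is defined. A vector field $Q\in\fX^{1,j}(H[1])$ is \emph{multiplicative} when it is a groupoid morphism, that is, $Q(gh)=Q(g)\cdot Q(h)$. The space $\Gamma^j\cA$ of degree $j$ sections of the Lie algebroid of $H[1]$ consists of the morphisms $q:E[1]\to T[j]H[1]$ which cover $\gu$ and satisfy $T[j]\gs\circ q=0$. The vector fields $q^r$ and $q^l$ are given by \eqref{eq:inv}.

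\subsection{The duality theorem}
From now on we fix a VB-groupoid $H$ as above and put $K=H^*$.

\begin{defi}[\cite{ac}]
A \emph{quasi LA-groupoid} structure on $H$ consists of a multiplicative $Q\in\fX^{1,1}(H[1])$ and a section $q\in\Gamma^2\cA$ such that
\[
Q^2=q^l-q^r\qquad\text{and}\qquad[Q,q^r]=0.
\]
A \emph{quasi PVB-groupoid} structure on $K$ consists of a multiplicative $\Pi\in\fX^2_{lin}(K)$ and a linear section $\pi\in\Gamma(\wedge^3A_K\to C^*)$ such that
\[
\tfrac12[\Pi,\Pi]=\pi^l-\pi^r\qquad\text{and}\qquad[\Pi,\pi^r]=0.
\]
\end{defi}

\begin{thm}[{\cite[Thm. 3.6]{ac}}]\label{thm:main}
For every VB-groupoid $(H\rightrightarrows E;G\rightrightarrows M)$ with core $C$, the equations
\[
Q=\sigma_\Pi,\qquad q^r=\sigma_{\pi^r}
\]
define a bijection between quasi LA-groupoid structures $(Q,q)$ on $H\rightrightarrows E$ and quasi PVB-groupoid structures $(\Pi,\pi)$ on $H^*\rightrightarrows C^*$. It extends the duality between LA-groupoids and PVB-groupoids.
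\end{thm}

We first dualize arbitrary triples of fields, and then recognize invariant extensions as triples of a special form.

\begin{prop}\label{prop:triples}
For $\alpha,\beta,\gamma\in\fX^k_{lin}(K)$ the following are equivalent:
\begin{enumerate}
\item $\sigma_\gamma(gh)=\sigma_\alpha(g)\cdot\sigma_\beta(h)$ for all composable arrows $g,h$ of $H[1]$;
\item $\gamma(\mu\nu)=\alpha(\mu)+\beta(\nu)$ for all composable $\mu,\nu\in\oplus^kT^*K$.
\end{enumerate}
\end{prop}
\begin{proof}
The graph of $T[j]\gm$ is $T[j]$ of the graph of $\gm$. So (1) says that the vector field $\sigma_\alpha\oplus\sigma_\beta\oplus\sigma_\gamma=\sigma_{\alpha\oplus\beta\oplus\gamma}$ on $H^3[1]$ is tangent to $\gr(\gm_H)[1]$. By Lemma \ref{lem:ann}, this holds if and only if $\gr(\gm_H)^\circ$ is coisotropic for $\alpha\oplus\beta\oplus\gamma$.

Now multiply the third factor of $K^3$ by $-1$. By \eqref{eq:dual} and \eqref{eq:hom}, the condition becomes that $\gr(\gm_K)$ is coisotropic for $\alpha\oplus\beta\oplus(-1)^{k-1}\gamma$. By \eqref{eq:dual} applied to $TK$, the $k$-tuples of conormal vectors of $\gr(\gm_K)$ are the $(\mu,\nu,-\mu\nu)$ with $\mu,\nu\in\oplus^kT^*K$ composable. On such a tuple our $k$-vector field takes the value
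\[
\alpha(\mu)+\beta(\nu)+(-1)^{k-1}(-1)^k\gamma(\mu\nu)=\alpha(\mu)+\beta(\nu)-\gamma(\mu\nu).\qedhere
\]
\end{proof}

\begin{lem}\label{lem:pairs}
Let $X,Y\in\fX^{1,j}(H[1])$ and $\alpha,\beta\in\fX^k(K)$.
\begin{enumerate}
\item We have $(-X(g))\cdot Y(h)=0_{gh}$ for all composable $g,h$ if and only if $(X,Y)=(q^l,q^r)$ for some $q\in\Gamma^j\cA$.
\item We have $\alpha(\mu)=\beta(\nu)$ for all composable $\mu,\nu$ if and only if $(\alpha,\beta)=(\pi^l,\pi^r)$ for some $\pi\in\Gamma(\wedge^kA_K)$. In this case $\pi$ is linear if and only if $\alpha$ and $\beta$ are.
\end{enumerate}
The sections are unique, namely $q=Y\circ\gu$ and $\pi=\beta\circ\gu$.
\end{lem}
\begin{proof}
By \eqref{eq:inv} and \eqref{eq:st}, the pairs $(q^l,q^r)$ and $(\pi^l,\pi^r)$ satisfy the stated identities, and $q=q^r\circ\gu$, $\pi=\pi^r\circ\gu$. We prove the converses.

(1) Taking sources in the identity gives $T[j]\gs\circ Y=0$, so $q=Y\circ\gu$ lies in $\Gamma^j\cA$. Taking $h$ to be a unit gives $-X(g)=0_g\cdot q(\gs g)^{-1}$, that is, $X=q^l$. Then $Y$ and $q^r$ satisfy the same identity, and cancelling $-X(g)$ gives $Y=q^r$.

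(2) The unit $A_K^*\to T^*K$ is a vector bundle map, so $\pi=\beta\circ\gu$ is a section of $\wedge^kA_K$. Taking $\nu$ to be a unit gives $\alpha=\pi\circ\gs$. Taking $\mu$ to be a unit then gives $\beta=\pi\circ\gt$.

As for linearity, scalar multiplication by $\lambda\neq0$ is an automorphism of the groupoid $K$, and its differential is the map $\kappa_\lambda$ of both $TK$ and $A_K$. So the injective maps $\pi\mapsto\pi^l$ and $\pi\mapsto\pi^r$ commute with $\kappa_\lambda^*$, and the claim follows from \eqref{eq:hom}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Recall that $\sigma$ is bijective. Proposition \ref{prop:triples} for $k=2$ and the triple $(\Pi,\Pi,\Pi)$ shows that a linear bivector field $\Pi$ is multiplicative if and only if $Q=\sigma_\Pi$ is.

For $k=3$ and the triple $(-\alpha,\beta,0)$, the two conditions of Proposition \ref{prop:triples} are the two identities of Lemma \ref{lem:pairs}, with $X=\sigma_\alpha$ and $Y=\sigma_\beta$. Hence there is a bijection between linear sections $\pi$ of $\wedge^3A_K$ and sections $q\in\Gamma^2\cA$ such that
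\[
\sigma_{\pi^l}=q^l\qquad\text{and}\qquad\sigma_{\pi^r}=q^r.
\]
Since $\sigma$ preserves brackets, it sends
\[
\tfrac12[\Pi,\Pi]-\pi^l+\pi^r\ \longmapsto\ Q^2-q^l+q^r,\qquad[\Pi,\pi^r]\ \longmapsto\ [Q,q^r].
\]
Since it is injective, $(\Pi,\pi)$ is a quasi PVB-groupoid structure if and only if $(Q,q)$ is a quasi LA-groupoid structure.

Lastly, $q=0$ if and only if $\pi=0$. This is the case in which $Q$ is the Chevalley--Eilenberg differential of an LA-groupoid \cite{meh:qgr} and $(K,\Pi)$ is a PVB-groupoid. If $\rho^i_a$ and $f^c_{ab}$ are the components of the anchor and of the bracket, then, summing over repeated indices,
\[
Q=\rho^i_a\theta^a\partial_{x^i}-\tfrac12f^c_{ab}\theta^a\theta^b\partial_{\theta^c},\qquad
\Pi=\rho^i_a\,\partial_{\xi_a}\wedge\partial_{x^i}+\tfrac12f^c_{ab}\,\xi_c\,\partial_{\xi_a}\wedge\partial_{\xi_b}
\]
by \eqref{eq:loc}. So $\Pi$ is the usual Poisson structure on the dual of the Lie algebroid $H$.
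\end{proof}

\begin{rema}
Both triples make sense for every $k\geq2$. The same proof therefore identifies the multiplicative linear $k$-vector fields on $H^*$ with the multiplicative vector fields of degree $k-1$ on $H[1]$, and the linear sections of $\wedge^kA_{H^*}$ with $\Gamma^{k-1}\cA$. These identifications respect both invariant extensions and the brackets among all these fields.
\end{rema}

\begin{thebibliography}{99}

\bibitem{ac} D. \'Alvarez and M. Cueca, \emph{Homological vector fields over differentiable stacks}, arXiv:2403.14871 (2024).

\bibitem{bc} H. Bursztyn and A. Cabrera, \emph{Multiplicative forms at the infinitesimal level}, Math. Ann. 353 (2012); arXiv:1001.0534.

\bibitem{bch} H. Bursztyn, A. Cabrera and M. del Hoyo, \emph{Vector bundles over Lie groupoids and algebroids}, Adv. Math. 290 (2016); arXiv:1410.5135.

\bibitem{bd} H. Bursztyn and T. Drummond, \emph{Lie theory of multiplicative tensors}, Math. Ann. 375 (2019); arXiv:1705.08579.

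\bibitem{gr} J. Grabowski and M. Rotkiewicz, \emph{Higher vector bundles and multi-graded symplectic manifolds}, J. Geom. Phys. 59 (2009).

\bibitem{ilx} D. Iglesias-Ponte, C. Laurent-Gengoux and P. Xu, \emph{Universal lifting theorem and quasi-Poisson groupoids}, J. Eur. Math. Soc. 14 (2012); arXiv:math/0507396.

\bibitem{lm} D. Li-Bland and E. Meinrenken, \emph{Dirac Lie groups}, Asian J. Math. 18 (2014).

\bibitem{mac:dual} K. C. H. Mackenzie, \emph{On symplectic double groupoids and the duality of Poisson groupoids}, Internat. J. Math. 10 (1999); arXiv:math/9808005.

\bibitem{mac:book} K. C. H. Mackenzie, \emph{General theory of Lie groupoids and Lie algebroids}, London Math. Soc. Lecture Note Ser. 213, Cambridge University Press, 2005.

\bibitem{meh:thesis} R. A. Mehta, \emph{Supergroupoids, double structures, and equivariant cohomology}, PhD thesis, University of California, Berkeley, 2006; arXiv:math/0605356.

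\bibitem{meh:qgr} R. A. Mehta, \emph{$Q$-groupoids and their cohomology}, Pacific J. Math. 242 (2009); arXiv:math/0611924.

\bibitem{ron} S. Ronchi, \emph{Duals of higher vector bundles and cotangents of Lie 2-groupoids}, arXiv:2607.11809 (2026).

\bibitem{xu} P. Xu, \emph{On Poisson groupoids}, Internat. J. Math. 6 (1995), 101--124.

\end{thebibliography}
\end{document}
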